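\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\title[Uniqueness of the point-pushing subgroup]
{A Short Proof of the Uniqueness of the Point-Pushing Subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akin proved that, for $g\geq 3$, the only normal subgroup of
$\Mod(\Sigma_{g,1})$ isomorphic to $\pi_1(\Sigma_g)$ is the point-pushing
subgroup. We give a short proof. Marking a point adds one curve to a pants
decomposition, and this forces any such normal subgroup to contain a
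multitwist. A commutator and a lantern relation then show that the multitwist
is a point-push. The proof does not use the Torelli group, the complex of
curves, or any classification of homomorphisms from mapping class groups.
\end{abstract}

\maketitle

\section*{Introduction}

Write $\Sigma_{g,r}$ for a closed, connected, oriented surface of genus $g$
with $r$ marked points, and put $\Sigma_g=\Sigma_{g,0}$. The \emph{mapping
class group} $\Mod(\Sigma_{g,r})$ consists of the isotopy classes of
orientation-preserving homeomorphisms that preserve the set of marked points.
Allowing both orientations gives the \emph{extended mapping class group}
$\Mod^\pm(\Sigma_{g,r})$. For $g\geq 2$, forgetting the marked point gives the
Birman exact sequence \cite[Thm.~4.6]{FM}
\[
1\longrightarrow P\longrightarrow \Mod(\Sigma_{g,1})\longrightarrow
\Mod(\Sigma_g)\longrightarrow 1,\qquad P\cong\pi_1(\Sigma_g).
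\]
The kernel $P$ is the \emph{point-pushing subgroup}. Our purpose is to give a
simpler proof of the following theorem.

\begin{thm}[Akin \cite{Akin}]\label{main}
If $g\geq 3$ and $N$ is a normal subgroup of $\Mod(\Sigma_{g,1})$ isomorphic
to $\pi_1(\Sigma_g)$, then $N=P$.
\end{thm}

\begin{remarks}[on earlier work]\leavevmode
\begin{enumerate}
\item Akin's proof is modeled on Formanek's characterization of a free group
inside its automorphism group \cite{Formanek}. It compares $N$ and $P$ along
the Johnson filtration. Its inputs include Korkmaz's classification of
low-dimensional representations, Johnson's computation of the abelianization
of the Torelli group, the Lie algebra of a surface group, and conjugacy
$p$-separability. None of these is needed here. We keep Akin's first step, that
$N$ has trivial centralizer, and her last, an Euler characteristic count. Both
are proved below.

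\item One can also deduce Theorem \ref{main} from the theorem of
Ivanov--McCarthy \cite{IM} that injective endomorphisms of
$\Mod(\Sigma_{g,1})$ are induced by homeomorphisms, applied to the action on
$N$. That deduction moves the difficulty into a much deeper theorem, which we
do not use. Beyond textbook material from \cite{FM}, we quote two classical
results: the rank bound of Birman--Lubotzky--McCarthy and the Birman--Hilden
theorem.

\item Our techniques have precedents. Ranks of abelian subgroups are used to
constrain homomorphisms of mapping class groups in \cite{IM} and \cite{HK};
Bridson--Wade \cite{BW} use maximal products of free groups in a similar way
for $\Aut(F_n)$. Aramayona--Souto \cite{AS} use Birman--Hilden and
Riemann--Hurwitz to exclude periodic elements with large centralizers. Taking
commutators to shrink supports inside a normal subgroup is a standard device;
see for example Brendle--Margalit \cite{BM}.
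\end{enumerate}
\end{remarks}

As Akin observed, Theorem \ref{main} and an argument of Burnside recover the
following result. We recall the deduction in Section \ref{sec:out}.

\begin{cor}[Ivanov, McCarthy]\label{out}
If $g\geq 3$, then every automorphism of $\Mod^\pm(\Sigma_{g,1})$ is inner.
\end{cor}

\subsection*{Structure of the proof}
From now on $g\geq 3$, $\Gamma:=\Mod(\Sigma_{g,1})$, and $N$ is as in Theorem
\ref{main}. Let $T_c$ denote the Dehn twist about a curve $c$. The twists about
the curves of a pants decomposition of $\Sigma_{g,1}$ generate a subgroup
$A\cong\Z^{3g-2}$ of $\Gamma$. The proof has two parts.
\begin{itemize}
\item \textbf{Sections 1--3.} The quotient $\Gamma/N$ embeds in
$\Mod(\Sigma_g)$, whose abelian subgroups have rank at most $3g-3$ and are
torsion-free when they attain that rank. Hence $A\cap N$ is generated by a
primitive element $t$ of $A$.
\item \textbf{Sections 4--5.} For a suitable pants decomposition, $t$ pushes
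the marked point once around a nonseparating simple loop. Hence
$P\subseteq N$, and equality follows.
\end{itemize}

\section{Action by conjugation:
\texorpdfstring{$\Gamma/N\hookrightarrow\Mod(\Sigma_g)$}{an embedding}}

We write $C_G(\cdot)$ for centralizers in a group $G$. We need three standard
facts.
\begin{enumerate}
\item[(F1)] In $\pi_1(\Sigma_g)$, the centralizer of a nontrivial element is
infinite cyclic \cite[\S1.1.3]{FM}. So abelian subgroups are cyclic. Also, no
nontrivial cyclic subgroup is normal, since its centralizer would be cyclic of
index at most $2$.
\item[(F2)] (Dehn--Nielsen--Baer \cite[Ch.~8]{FM}.) We have
$\Out(\pi_1(\Sigma_g))\cong\Mod^\pm(\Sigma_g)$, and conjugation gives an
isomorphism $\Mod^\pm(\Sigma_{g,1})\to\Aut(P)$. In particular $C_\Gamma(P)=1$.
\item[(F3)] The group $\Gamma$ is perfect \cite[Thm.~5.2]{FM}.
\end{enumerate}

\begin{prop}\label{embed}
The group $\Gamma/N$ is isomorphic to a subgroup of $\Mod(\Sigma_g)$.
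\end{prop}

\begin{proof}
Every nontrivial normal subgroup $M$ of $\Gamma$ meets $P$ nontrivially,
because $1\neq[M,P]\subseteq M\cap P$ by (F2). Suppose that the normal subgroup
$C_\Gamma(N)$ is nontrivial, and choose $x\neq 1$ in $C_\Gamma(N)\cap P$. Then
$N\cap P$ is a nontrivial normal subgroup of $P$ lying in the cyclic group
$C_P(x)$, contrary to (F1). So $C_\Gamma(N)=1$.

Conjugation defines a homomorphism $\Gamma\to\Out(N)\cong\Mod^\pm(\Sigma_g)$
with kernel $N\cdot C_\Gamma(N)=N$. By (F3), its image lies in the index $2$
subgroup $\Mod(\Sigma_g)$.
\end{proof}

\section{Abelian subgroups of maximal rank}

The \emph{rank} of an abelian group $B$ is the dimension of
$B\otimes\mathbb{Q}$.

\begin{thm}[Birman--Lubotzky--McCarthy {\cite[Thm.~A]{BLM}}]\label{blm}
If $2h-2+r>0$, then every abelian subgroup of $\Mod(\Sigma_{h,r})$ is finitely
generated and has rank at most $3h-3+r$.
\end{thm}

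By a theorem of Nielsen \cite[Thm.~7.1]{FM}, an element $f\in\Mod(\Sigma_g)$ of
finite order $m$ is represented by a diffeomorphism of order $m$. The quotient
by this diffeomorphism is a closed oriented surface, of genus $h$ say, with $r$
branch points.

\begin{thm}[Birman--Hilden \cite{BH}; see also {\cite[\S3]{MW}}]\label{bh}
With this notation, $C_{\Mod(\Sigma_g)}(f)/\langle f\rangle$ is isomorphic to a
subgroup of $\Mod(\Sigma_{h,r})$.
\end{thm}

\begin{lem}\label{free}
An abelian subgroup $B$ of $\Mod(\Sigma_g)$ of rank at least $3g-3$ is
isomorphic to $\Z^{3g-3}$.
\end{lem}

\begin{proof}
By Theorem \ref{blm}, $B$ is finitely generated of rank exactly $3g-3$. It
remains to show that $B$ is torsion-free. Suppose that $f\in B$ has finite
order $m\geq 2$. Let $h$ and $r$ be as above, and let $m_1,\dots,m_r\geq 2$ be
the branching orders. The Riemann--Hurwitz formula reads
\[
2g-2=m\Bigl(2h-2+\sum_{j=1}^r\bigl(1-\tfrac1{m_j}\bigr)\Bigr).
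\]
The factor in parentheses is therefore positive, and it lies between $2h-2+r/2$
and $2h-2+r$. Hence $2h-2+r>0$ and $2g-2\geq 4h-4+r$. Theorems \ref{bh} and
\ref{blm} now give
\[
3g-3=\rank\bigl(B/\langle f\rangle\bigr)\leq 3h-3+r\leq 2g-1-h\leq 2g-1,
\]
which is false for $g\geq 3$.
\end{proof}

\section{A multitwist in \texorpdfstring{$N$: $A\cap N=\langle t\rangle$}{N}}

We first fix a pants decomposition. Take pairs of pants $Q_i$, indexed by
$i\in\Z/(2g-2)$. Glue the three boundary circles of $Q_i$ to $Q_{i-1}$,
$Q_{i+1}$ and $Q_{i+g-1}$, compatibly with orientations. Since $g\geq3$, these
are three different pairs of pants, none equal to $Q_i$. The result is a closed
surface of genus $g$. Its dual graph is a $(2g-2)$-gon together with the
diagonals joining opposite vertices.

Now insert an annulus $R$ between $Q_0$ and $Q_1$, and put the marked point in
its interior. Set
\[
a:=Q_0\cap R,\qquad b:=R\cap Q_1.
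\]
Let $\cC$ be the set of boundary curves of the $Q_i$. It consists of $3g-2$
disjoint curves, no two isotopic in $\Sigma_{g,1}$. Each is nonseparating,
since the ring $Q_0,R,Q_1,Q_2,\dots,Q_{-1}$ stays connected after a single cut.
The twists $T_c$ with $c\in\cC$ form a basis of a free abelian subgroup
$A\cong\Z^{3g-2}$ of $\Gamma$ \cite[\S3.3]{FM}.

\begin{prop}\label{exists}
The group $A\cap N$ is generated by an element
\[
t=\prod_{c\in\cC}T_c^{k_c}
\]
whose exponents $k_c$ have greatest common divisor $1$.
\end{prop}

\begin{proof}
The abelian subgroup $A\cap N$ of $N$ is cyclic by (F1), so $A/(A\cap N)$ has
rank at least $3g-3$. This quotient embeds in $\Mod(\Sigma_g)$ by Proposition
\ref{embed}, so it is isomorphic to $\Z^{3g-3}$ by Lemma \ref{free}. Thus
$A\cap N$ is a direct summand of $A$ of rank one.
\end{proof}

\section{Identifying the multitwist:
\texorpdfstring{$t=T_aT_b^{-1}$}{a point-push}}

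We show first that $t$ involves only the curves $a$ and $b$, and then determine
the two exponents. For $c\in\cC\setminus\{a,b\}$, let $X_c$ be the union of the
two pairs of pants adjacent to $c$. This is a four-holed sphere that misses the
marked point.

\begin{lem}\label{displace}
For each $c\in\cC\setminus\{a,b\}$ there is an orientation-preserving
homeomorphism $f$ of $\Sigma_{g,1}$ such that $X_c$ and $f(X_c)$ have disjoint
interiors.
\end{lem}

\begin{proof}
Call a four-holed sphere in $\Sigma_{g,1}$ \emph{good} if it misses the marked
point and has connected complement. We check that $X_c$ is good. If
$X_c=Q_i\cup Q_{i+1}$, the remaining pairs of pants form one chain along the
ring. If $X_c=Q_i\cup Q_{i+g-1}$, they form two chains, which are joined
because $Q_{i+1}$ is glued to $Q_{i+g}$. In both cases $R$ is attached to one
of the remaining pairs of pants, since $X_c\neq Q_0\cup Q_1$.

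The complement of a good four-holed sphere has genus $g-3$, four boundary
circles and one marked point. By the change of coordinates principle
\cite[\S1.3]{FM}, any two good four-holed spheres therefore differ by an
orientation-preserving homeomorphism of $\Sigma_{g,1}$. So it suffices to
exhibit two with disjoint interiors, and $Q_{-1}\cup Q_0$ and $Q_1\cup Q_2$ are
such a pair.
\end{proof}

\begin{prop}\label{support}
We have $k_c=0$ for every $c\in\cC\setminus\{a,b\}$.
\end{prop}

\begin{proof}
Suppose that $k_c\neq0$. Choose a curve $d$ in the interior of $X_c$ with
geometric intersection number $i(c,d)=2$. It misses the other curves of $\cC$,
so $d':=t(d)=T_c^{k_c}(d)$ also lies in $X_c$. Since $N$ is normal, it contains
\[
u:=t\,T_d\,t^{-1}T_d^{-1}=T_{d'}T_d^{-1},
\]
which is supported in $X_c$. Now $i(d',d)=|k_c|\,i(c,d)^2\neq0$
\cite[Prop.~3.2]{FM}, and twists about curves with nonzero intersection number
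do not commute \cite[Fact~3.9]{FM}. Hence \emph{$T_d$ does not commute with
$u$}. In particular $u\neq1$.

Take $f$ as in Lemma \ref{displace}. The nontrivial element $v:=fuf^{-1}$ of
$N$ is supported in $f(X_c)$, so it commutes with both $u$ and $T_d$.
Conjugation by $T_d$ preserves $N$ and fixes $v$, so it restricts to an
automorphism of $C_N(v)$. This group is infinite cyclic by (F1), and an
automorphism of $\Z$ with a nonzero fixed element is the identity. Since
$u\in C_N(v)$, it follows that $T_d$ commutes with $u$, a contradiction.
\end{proof}

Call an ordered pair $(e,e')$ of disjoint nonseparating curves a \emph{marked
pair} if $e\cup e'$ bounds an annulus containing the marked point. The
complement of the annulus is connected, of genus $g-1$, with two boundary
circles. So $\Gamma$ acts transitively on isotopy classes of marked pairs,
again by change of coordinates.

\begin{prop}\label{push}
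For every marked pair $(e,e')$, we have $T_eT_{e'}^{-1}\in N$.
\end{prop}

\begin{proof}
By Propositions \ref{exists} and \ref{support}, $t=T_a^kT_b^l$ with
$\gcd(k,l)=1$. Since $(a,b)$ is a marked pair and $N$ is normal,
\begin{equation}\label{all}
T_e^kT_{e'}^l\in N\quad\text{for every marked pair }(e,e').
\end{equation}
The marked pair $(b,a)$ gives $T_a^lT_b^k\in A\cap N=\langle t\rangle$. Thus
$(l,k)=\pm(k,l)$, and so $|k|=|l|=1$. Replacing $t$ by $t^{-1}$ if necessary,
we may assume that $k=1$. It remains to exclude $l=1$.

The subsurface $Q_0\cup R$ is a pair of pants containing the marked point. Its
boundary curves $e_1,e_2,e_3$ belong to $\cC$. Remove a small disk about the
marked point and apply the lantern relation \cite[Prop.~5.1]{FM} to the
resulting four-holed sphere. The twist about the boundary of the disk is
trivial in $\Gamma$, so with a suitable numbering the relation reads
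\[
T_{e_1'}T_{e_2'}T_{e_3'}=T_{e_1}T_{e_2}T_{e_3},
\]
where each $(e_j,e_j')$ is a marked pair. If $l=1$, then \eqref{all} says that
$T_{e_j'}=T_{e_j}^{-1}$ in $\Gamma/N$. The $T_{e_j}$ commute, so the relation
gives
\[
T_{e_1}^2T_{e_2}^2T_{e_3}^2\in A\cap N.
\]
This element is not a power of $t=T_aT_b$, since it involves three different
curves of $\cC$. Hence $l=-1$, and \eqref{all} is the assertion to be proved.
\end{proof}

\section{Conclusion: \texorpdfstring{$N=P$}{N=P}}

\begin{proof}[Proof of Theorem \ref{main}]
Pushing the marked point around a nonseparating simple loop gives the mapping
class $T_eT_{e'}^{-1}$, where $(e,e')$ is the marked pair bounding an annular
neighborhood of the loop, suitably ordered \cite[Fact~4.7]{FM}. The standard
generators of $\pi_1(\Sigma_g)$ are nonseparating simple loops. So Proposition
\ref{push} gives $P\subseteq N$.

As $N\cong\pi_1(\Sigma_g)$, the subgroup $P$ is the fundamental group of a
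connected cover of $\Sigma_g$. Noncompact surfaces have free fundamental group
and $P$ is not free, so the cover is a closed surface and its degree $[N:P]$ is
finite. It has genus $g$, since $P\cong\pi_1(\Sigma_g)$. Comparing Euler
characteristics gives $2-2g=[N:P]\,(2-2g)$, and therefore $N=P$.
\end{proof}

\section{Automorphisms of the extended mapping class group}\label{sec:out}

The following is Burnside's argument, as used in \cite{Akin}.

\begin{proof}[Proof of Corollary \ref{out}]
Let $\phi$ be an automorphism of $\Mod^\pm(\Sigma_{g,1})$. The subgroup
$\Gamma$ is perfect and has index $2$, so it is the commutator subgroup, and
$\phi(\Gamma)=\Gamma$. Theorem \ref{main} then gives $\phi(P)=P$. By (F2), after
composing with an inner automorphism we may assume that $\phi$ is the identity
on $P$. For $x\in\Mod^\pm(\Sigma_{g,1})$ and $p\in P$ we then have
\[
\phi(x)\,p\,\phi(x)^{-1}=\phi(xpx^{-1})=xpx^{-1}.
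\]
Thus $\phi(x)$ and $x$ induce the same automorphism of $P$, and $\phi(x)=x$ by
(F2).
\end{proof}

\end{document}
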